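\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the sharp extension estimate\\ for the zero radius sphere over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the sharp $L^2\to L^{(2d+4)/d}$ extension estimate for the zero radius sphere in $\mathbb F_q^d$, where $d=4k+2$ and $q\equiv 3 \pmod 4$, a theorem of Iosevich, Koh, Lee, Pham, and Shen. The proof uses only orthogonality of characters and the Cauchy--Schwarz inequality. It shows that the operator norm is at most $4$ in every such dimension.
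\end{abstract}

\section{Introduction}

Stein's restriction problem asks how well the Fourier transform of a density on a curved surface in $\mathbb R^d$ can be integrated; see \cite{Ta04} for a survey. Mockenhaupt and Tao \cite{MT04} posed the same question for varieties over finite fields. We begin by recalling their setting.

Let $q$ be an odd prime power, and let $\chi$ be the canonical additive character of $\mathbb F_q$. A nonempty set $V\subset\mathbb F_q^d$ carries the uniform probability measure $d\sigma$, while the ambient space carries the counting measure $dm$. For $f:V\to\mathbb C$, put
$$ (fd\sigma)^\vee(m)=\frac{1}{|V|}\sum_{x\in V}f(x)\chi(m\cdot x),\qquad m\in\mathbb F_q^d. $$
We denote by $R_V^*(p\to r)$ the best constant in the inequality
$$ \|(fd\sigma)^\vee\|_{L^r(\mathbb F_q^d,\,dm)}\le R_V^*(p\to r)\,\|f\|_{L^p(V,\,d\sigma)}. $$
The extension problem is to decide when $R_V^*(p\to r)\ll 1$, where $\ll$ hides a constant that does not depend on $q$.

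In even dimensions one can often go beyond the Stein--Tomas exponent $(2d+2)/(d-1)$. For $p=2$, the sharp exponent $(2d+4)/d$ was reached by Iosevich, Koh, and Lewko \cite{IKL17} for paraboloids in even dimensions $d\ge 8$, and recently by Pham and Xue \cite{PX26} for spheres of non-zero radius in all even dimensions.

\subsection*{The focus of this article}

We write $\|x\|=x_1^2+\cdots+x_d^2$ and consider the zero radius sphere
$$ S_0=\{x\in\mathbb F_q^d:\|x\|=0\},\qquad d\ge 3. $$
Koh and Shen \cite{KS13} applied the Stein--Tomas argument to $S_0$. This gives the optimal $L^2\to L^r$ range unless $d\equiv 2$ and $q\equiv 3 \pmod 4$. The remaining case is the main theorem of Iosevich, Koh, Lee, Pham, and Shen \cite[Theorem 1.3]{IKLPS}. Our purpose is to reprove it, in the following explicit form.

\begin{theorem}\label{Main}
Suppose that $q\equiv 3\pmod 4$ and that $d=4k+2$ with $k\ge 1$. Then
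$$ R_{S_0}^*(2\to r)\le 4\quad\mbox{for}\quad \frac{2d+4}{d}\le r\le\infty. $$
\end{theorem}

The proof in \cite{IKLPS} passes to the dual restriction estimate and reduces to dyadic step functions. It then bounds the transform of an indicator function in three ranges of the size of the set, using the explicit value of the Gauss sum and a count of pairs at distance zero. Finally, it sums a dyadic series in each range. Koh, Lee, and Pham \cite{KLP} follow the same scheme for a cone.

We avoid these reductions by working with the function $F=(fd\sigma)^\vee$ itself. For normalized $f$, one application of the Cauchy--Schwarz inequality shows that the values of $F$ of modulus above $2q^{-d/4}$ have bounded $\ell^2$ norm. The Plancherel theorem takes care of the other values. No indicator functions have to be treated first, and there is no dyadic summation or interpolation theorem. The explicit value of the Gauss sum is not needed either, since only its square occurs.

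The key arithmetic observation, that the large values of $(d\sigma)^\vee$ away from the origin are negative, is due to \cite{IKLPS}. Our use of the Cauchy--Schwarz inequality is a form of the Hal\'asz--Montgomery large values method \cite{Mo69}, which Bourgain \cite{Bo89} used for level sets in discrete restriction theory. Cutting a function at one height is familiar from the finite field Stein--Tomas argument; see \cite{MT04} and \cite[Section 2]{Le15}. These arguments bound the kernel in absolute value, which for $S_0$ gives only $r\ge 2d/(d-2)$. The point here is that an upper bound on the kernel is enough if we test $F$ against its own large values \emph{in one quadrant of the complex plane}. One-sided bounds on inner products play a similar role in Rankin's work on spherical codes \cite{Ra55}.

The next section contains the complete proof, followed by the standard example showing sharpness. The separate $L^p\to L^4$ theorem of \cite{IKLPS} for non-zero radii is not considered here.

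\section{The sharp $L^2\to L^r$ estimate (Theorem \ref{Main})}

In this section $q$ and $d$ are as in Theorem \ref{Main}, and $d\sigma$ is the uniform probability measure on $S_0$. We fix $f$ with $\|f\|_{L^2(S_0,d\sigma)}=1$ and set
$$ F=(fd\sigma)^\vee,\qquad K=(d\sigma)^\vee,\qquad \lambda=2q^{-d/4}. $$

\subsection{A large values estimate}

The theorem will follow at once from the next lemma.

\begin{lemma}\label{Large}
We have $\displaystyle\sum_{m:\,|F(m)|>\lambda}|F(m)|^2\le 8$.
\end{lemma}

Its proof uses the following facts, which we verify in Subsection \ref{secK}.

\begin{lemma}\label{Kernel}
We have $|S_0|\ge q^{d-1}/2$. The function $K$ is real, and $K(m)\le 2q^{-d/2}$ for all $m\ne 0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Large}]
Fix one of the four closed quadrants of $\mathbb C$. Let $A$ be the set of $m$ such that $F(m)$ lies in this quadrant and $|F(m)|>\lambda$. It suffices to show that $M:=\sum_{m\in A}|F(m)|^2$ is at most $2$.

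By the definition of $F$,
$$ M=\frac1{|S_0|}\sum_{x\in S_0}f(x)\sum_{m\in A}\overline{F(m)}\,\chi(m\cdot x). $$
Apply the Cauchy--Schwarz inequality in $x$, expand the square, and take real parts. As $K$ is real, we get
$$ M^2\le \frac1{|S_0|}\sum_{x\in S_0}\Big|\sum_{m\in A}\overline{F(m)}\,\chi(m\cdot x)\Big|^2
=\sum_{m,n\in A}K(m-n)\,\operatorname{Re}\big(\overline{F(m)}F(n)\big). $$
The terms with $m=n$ add up to $M$, because $K(0)=1$. Since $F(m)$ and $F(n)$ lie in the same quadrant,
$$ 0\le \operatorname{Re}\big(\overline{F(m)}F(n)\big)\le |F(m)|\,|F(n)|. $$
We may therefore insert the upper bound of Lemma \ref{Kernel} in the terms with $m\ne n$. Using $|F|\le |F|^2/\lambda$ on $A$, we obtain
$$ M^2\le M+2q^{-d/2}\Big(\sum_{m\in A}|F(m)|\Big)^2\le M+\frac{2q^{-d/2}}{\lambda^2}\,M^2=M+\frac{M^2}{2}. $$
Hence $M\le 2$.
\end{proof}

\subsection{Proof of Lemma \ref{Kernel}}\label{secK}

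For $t\ne 0$, let $G_t=\sum_{s\in\mathbb F_q}\chi(ts^2)$. Since $-1$ is not a square, the $2q$ values $s^2$ and $-s^2$ cover each element of $\mathbb F_q$ exactly twice. So orthogonality gives
$$ G_t+\overline{G_t}=2\sum_{u\in\mathbb F_q}\chi(tu)=0,\qquad
G_t\overline{G_t}=\sum_{a,b\in\mathbb F_q}\chi\big(t(a-b)(a+b)\big)=\sum_{u,v\in\mathbb F_q}\chi(tuv)=q. $$
Thus $G_t^2=-q$, and $G_t^d=-q^{d/2}$ because $d/2$ is odd. Let $\delta_0$ be the indicator function of the origin. Completing the square in each coordinate when $t\neq 0$, we recover the formula of \cite[Lemma 2.2]{IKLPS}:
\begin{equation}\label{formula}
q|S_0|\,K(m)=\sum_{t\in\mathbb F_q}\sum_{x\in\mathbb F_q^d}\chi(t\|x\|+m\cdot x)
=q^d\delta_0(m)-q^{d/2}\sum_{t\ne 0}\chi\Big(-\frac{\|m\|}{4t}\Big).
\end{equation}
The last sum is $q-1$ if $\|m\|=0$ and $-1$ otherwise, so $K$ is real. Taking $m=0$ and recalling that $d\ge 6$, we find $q|S_0|=q^d-q^{d/2}(q-1)\ge q^d/2$. For $m\ne0$, the right side of \eqref{formula} is at most $q^{d/2}$, and so $K(m)\le 2q^{-d/2}$. \hfill$\square$

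\subsection{Proof of Theorem \ref{Main}}

The Cauchy--Schwarz inequality gives $|F|\le 1$, which settles the case $r=\infty$. By the Plancherel theorem and Lemma \ref{Kernel}, $\sum_m|F(m)|^2=q^d/|S_0|\le 2q$. For $2+4/d\le r<\infty$ we have $|F|^r\le |F|^{2+4/d}\le |F|^2$, so Lemma \ref{Large} yields
$$ \sum_{m}|F(m)|^r\le \sum_{m:\,|F(m)|>\lambda}|F(m)|^2+\lambda^{4/d}\sum_m|F(m)|^2\le 8+2^{4/d}q^{-1}\cdot 2q\le 12. $$
Therefore $\|F\|_{L^r(\mathbb F_q^d,\,dm)}\le 12^{1/r}\le 4$, as claimed. \hfill$\square$

\begin{remark}
The sphere entered only through Lemma \ref{Kernel}. Let $V=-V$ be any nonempty subset of $\mathbb F_q^d$, with $q$ and $d$ arbitrary, and suppose that $(d\sigma)^\vee(m)\le\varepsilon$ for all $m\ne0$, where $\varepsilon>0$. The same proof with $\lambda=\sqrt{2\varepsilon}$ gives
$$ R_V^*(2\to r)^r\le 8+(2\varepsilon)^{(r-2)/2}\,\frac{q^d}{|V|}\qquad\mbox{for}\quad 2\le r<\infty. $$
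Combined with the kernel formulas in \cite{KS13} and \cite{KLP}, this also yields the other sharp $L^2\to L^r$ estimates for $S_0$ and the cone estimate of \cite{KLP}.
\end{remark}

\subsection{Sharpness of Theorem \ref{Main}}

For completeness, we recall the subspace example of \cite{MT04, IKLPS}. Choose $a,b\in\mathbb F_q$ with $a^2+b^2=-1$. The plane spanned by $(1,0,a,b)$ and $(0,1,-b,a)$ lies in the zero radius sphere of $\mathbb F_q^4$. Taking the product of $k$ such planes and appending two zero coordinates, we obtain a subspace $H\subset S_0$ with $|H|=q^{(d-2)/2}$. We have $(1_Hd\sigma)^\vee=|H||S_0|^{-1}1_{H^\perp}$, and $|S_0|\le q^{d-1}$ by \eqref{formula}. Hence
$$ R_{S_0}^*(2\to r)\ge\Big(\frac{|H|}{|S_0|}\Big)^{1/2}\Big(\frac{q^d}{|H|}\Big)^{1/r}\ge q^{\frac{d+2}{2r}-\frac d4}, $$
which is unbounded in $q$ when $r<(2d+4)/d$.

\end{document}
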